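# A Sharp Stability Threshold for the Massive 3D Gravity Big-Bounce

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

New Massive 3D Gravity coupled to a Higgs field has exact kink Bounces, labelled by $s\in(0,1)$, which join two partially massless $dS_3$ vacua. We show that their linear perturbations are ghost free, gradient stable and causal at all times. We then prove that they are nonlinearly stable, with no symmetry assumed, if and only if $s<1/2$. For $s\ge 1/2$ arbitrarily small perturbations destroy the hyperbolicity of the field equations in finite time. Inside the BHT unitarity window, all but at most four Bounces of any Higgs potential are nonlinearly stable.

---

Terms quadratic in the curvature normally bring a ghost into a theory of gravity. The New Massive Gravity (NMG) of Bergshoeff, Hohm and Townsend (BHT) [1,2] is a three-dimensional exception. With scalar matter its action is

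$$
\int d^3x\sqrt{-g}\Big[-R+\frac{K}{m^2}-\frac12(\nabla\sigma)^2-V(\sigma)\Big],\qquad K=R_{ab}R^{ab}-\frac38R^2 .\tag{1}
$$

We take $m^2>0$, use units $2m^2=1$ and write $U=V+1$. A minimum of the potential with $V=\lambda$ in the BHT window $-1\le\lambda<0$ carries a unitary $dS_3$ vacuum with $H^2=1-\sqrt{1+\lambda}$. At the end point $\lambda=-1$ the graviton is partially massless. The flat FRW metrics $-dt^2+a^2d\vec x^{\,2}$, with $H=\dot a/a$ and $F\equiv1-H^2$, obey

$$
F^2=\tfrac12\dot\sigma^2+U,\qquad 2F\dot H=\dot\sigma^2,\qquad \ddot\sigma+2H\dot\sigma+U'=0 .\tag{2}
$$

Louzada, Camara and Sotkov [3] found the kink Bounces

$$
U=(1-s)\Big(1-\frac{\sigma^2}{v^2}\Big)^2,\quad v^2=\frac2s,\qquad \sigma=v\tanh st,\quad a=(\cosh st)^{1/s},\tag{3}
$$

where $0<s<1$ (in their notation $s=B^2/m^2$). Each Higgs mass $m_\sigma^2=4s(1-s)<1$ gives two branches $s_\pm=\frac12\big(1\pm\sqrt{1-m_\sigma^2}\big)$. They checked the unitarity conditions of the two asymptotic vacua, both at $\lambda=-1$, and suggested that the $Z_2$ charge of the kink makes the solutions stable. The corresponding domain walls were built in [4].

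Later work showed that a check on the vacua cannot settle the matter. NMG has two degrees of freedom nonlinearly [5,6,7], and its helicity-0 mode is the conformal mode of the metric in the decoupling limit [7]. At $\lambda=-1$ this mode loses its kinetic term, while the gauge symmetry that would remove it exists only in the linearized theory [5,8]. So (3) begins and ends exactly where the equations degenerate. The stability theorems for de Sitter-like expansion in Einstein gravity, such as [9], do not apply, and we know of no perturbation analysis of these backgrounds.

Our *problem* is to decide which Bounces are stable in the full theory. The answer is governed by the tensor

$$
A^{ab}=G^{ab}+g^{ab},\qquad A^{ab}\big|_{FRW}=F\,{\rm diag}(-1,c^2,c^2),\qquad c^2=U/F^2,\tag{4}
$$

which turns out to be the acoustic metric of the helicity-0 mode. Its component $A^{00}$ plays the role of the quantity $\Omega^{00}$ in the Hamiltonian analysis [5].

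Space will be a torus $\mathbb T^2$. We use Gaussian coordinates and an orthonormal frame parallel along $\partial_t$. The second fundamental form is $k_{ij}$, and bars denote the background. We call an FRW solution *stable* if there is an integer $n$ with the following property. For each $\delta>0$, all initial data at $t=0$ that satisfy the constraints and are close enough to the background in the Sobolev space $H^n$ produce a causally geodesically complete solution on $\mathbb R\times\mathbb T^2$, with

$$
|A^{ab}-\bar A^{ab}|\le\delta\,\bar F(t),\qquad |k_{ij}-\bar H\delta_{ij}|+|\sigma-\bar\sigma|\le\delta\qquad\text{everywhere.}\tag{5}
$$

The factor $\bar F$ matters. It tends to zero on (3), and only this relative bound keeps $A$ Lorentzian.

Let $U$ be smooth. An FRW solution has a *good future end* if $\sigma\to v$, $\dot\sigma\to0$ and $H\to H_*>0$ as $t\to\infty$, where $U'(v)=0$, $\mu\equiv U''(v)>0$, and one of two options holds:

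- *type (1)*: $U(v)>0$. In this case we put $\Delta=0$.
- *type (2)*: $U(v)=0$, $\mu=\Delta(2-\Delta)$ with $0<\Delta<1$, and $e^{\Delta t}(\sigma-v,\dot\sigma)\to(\phi_*,-\Delta\phi_*)$ with $\phi_*\ne0$.

Good past ends are defined by $t\to-t$. We prove three statements.

- **(A)** The linear perturbations of a flat FRW solution have positive kinetic terms at all nonzero wave numbers if and only if $F>0$. Their squared speeds are then $1$, $1$ and $c^2=U/F^2\le1$. For the kinks (3), $F>0$ and $c^2=1-s$ at all times.
- **(B)** Every FRW solution with two good ends, and with $F>0$ and $U>0$ for all $t$, is stable. The curvature of the perturbed solutions tends to that of the vacua as $t\to\pm\infty$. This applies to the kinks with $s<1/2$, whose ends are of type (2) with $\Delta=2s$.
- **(C)** The kinks with $s\ge1/2$ are not stable. Arbitrarily close homogeneous data evolve in finite time to a state in which the squared helicity-0 speed is negative in one direction.

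We begin with the *linear perturbations*. For any slicing write $G_{00}=\varrho$ and $G_{ij}=P\delta_{ij}+\Pi_{ij}$, with $\Pi$ trace free (TF). Then

$$
R=2\varrho-4P,\qquad K=\tfrac12\varrho^2+2\varrho P-2G_{0i}G_{0i}+|\Pi|^2 .\tag{6}
$$

A mode of physical wave number $\ell\neq0$ splits into a scalar and a vector part, which decouple by parity. There are no tensor modes in two space dimensions.

In the scalar sector, $ds^2=-N^2dt^2+b^2d\vec x^{\,2}$ fixes the gauge completely. Let $\theta=\dot b/(Nb)$. Let $D_i$ be the covariant derivative of the slice and $\kappa=-b^{-2}\partial^2\ln b$ its Gauss curvature. One has

$$
\varrho=\theta^2+\kappa,\quad G_{0i}=-D_i\theta,\quad P=-\theta^2-\frac{\dot\theta}N+\frac{D^2N}{2N},\quad \Pi_{ij}=-\frac{(D_iD_jN)^{TF}}N .
$$

After integration by parts all terms containing $D_i\theta$ cancel, and (1) becomes exactly

$$
L=Nb^2\Big[2\theta^2-\frac{\theta^4}3-2\kappa(1+\theta^2)+\kappa^2+2\kappa\frac{D^2N}N+2|\Pi|^2+\frac{\dot\sigma^2}{2N^2}-\frac{|D\sigma|^2}2-V\Big].\tag{7}
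$$

Put $N=e^\Phi$, $b=ae^\psi$ and $\sigma\to\sigma+\chi$. Using (2), the quadratic part is, up to a total derivative,

$$
\begin{aligned}
a^{-2}L_S={}&2F(\dot\psi-H\Phi)^2+\tfrac12(\dot\chi-\dot\sigma\Phi)^2+\ell^4(\Phi-\psi)^2-2F\ell^2\Phi\psi+2\dot H\ell^2\psi^2\\
&-\tfrac12(\ell^2+U'')\chi^2-U'\Phi\chi-2\dot\sigma\chi\dot\psi .
\end{aligned}\tag{8}
$$

The field $\Phi$ is auxiliary. If $F>0$, the part of (8) quadratic in $(\dot\psi,\dot\chi,\Phi)$ is positive definite. Hence $\Phi$ can be eliminated at every time, including $H=0$, and the remaining kinetic matrix is positive for every $\ell$. For large $\ell$ we have $\Phi=\psi+O(\ell^{-2})$, and the principal part of (8) is

$$
2F\dot\psi^2-2(F-\dot H)\ell^2\psi^2+\tfrac12(\dot\chi^2-\ell^2\chi^2).
$$

So $F<0$ gives a ghost and $F=0$ a degenerate kinetic term. By (2), $1-\dot H/F=U/F^2$.

In the vector sector we use a transverse shift, with $N=1$ and flat slices. Let $\Sigma$ be the shear, which is proportional to $\ell$ times the shift. To the order needed,

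$$
\varrho=H^2-\tfrac12|\Sigma|^2,\quad P=-H^2-\dot H-\tfrac12|\Sigma|^2,\quad G_{0i}G_{0i}=\tfrac12\ell^2|\Sigma|^2,\quad \Pi=\dot\Sigma+2H\Sigma .
$$

Then (6) gives

$$
L_V=2a^2\Big[|\dot\Sigma|^2-\Big(\ell^2+\frac{1+H^2}2+\dot H\Big)|\Sigma|^2\Big].\tag{9}
$$

This mode is luminal and has a positive kinetic term. Its squared mass is positive when $F>0$. This proves (A). The condition $F>0$ extends the Higuchi bound to FRW solutions of NMG; for the analogous bound in four-dimensional massive gravity see [10].

Statement (A) does not distinguish the two branches of (3). For that we need a *hyperbolic form of the full equations*. We start from the first-order description of NMG [6] and use Friedrich's method of reduction [11]. Define

$$
S_{ab}=R_{ab}-\tfrac14Rg_{ab},\qquad X=S-\tfrac12g,\qquad p_a=\nabla_a\sigma,\qquad Z_{ab}=\nabla_ap_b ,
$$

so that $A=X-g\,{\rm tr}X$. Put $I(X)=\frac12[({\rm tr}X)^2-X_{ab}X^{ab}]$ and $T_{ab}=p_ap_b-g_{ab}(\frac12p^2+U)$. Commuting derivatives brings the metric equation [1] to the form

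$$
\nabla^c(\nabla_cX_{ab}-\nabla_aX_{cb})=Q_{ab}\equiv X_a{}^cX_{cb}-X_{ab}\,{\rm tr}X+I(X)g_{ab}+\tfrac14T_{ab}.\tag{10}
$$

Let $Y$ be the Cotton tensor. We regard each $W\in\{X,Y,Z\}$ as a one-form $W_b=W_{ab}e^a$. Let $\mathcal D$ be the exterior covariant derivative and $\Omega^{ab}$ the curvature form. With $\varepsilon_{012}=1$, put $(W\times W')^a=\varepsilon^a{}_{bc}W^b\wedge W'^c$ and $(*J)_b=\frac12\varepsilon_{ca}{}^dJ_{db}\,e^c\wedge e^a$. Note that $e\times W=*(g\,{\rm tr}W-W^T)$. The field equations are equivalent to

$$
\begin{gathered}
\mathcal De^a=0,\qquad \Omega^{ab}=e^a\wedge S^b+S^a\wedge e^b,\\
\mathcal DX=-e\times Y,\qquad \mathcal DY=\tfrac12X\times X+\tfrac14{*T},\\
d\sigma=p_ae^a,\qquad \mathcal Dp^a=Z^a,\qquad \mathcal DZ^a=(e^a\wedge S^b+S^a\wedge e^b)p_b ,
\end{gathered}\tag{11}
$$

together with the algebraic conditions

$$
\begin{gathered}
\alpha^W_{ab}\equiv W_{ab}-W_{ba}=0,\qquad \mathcal C_X\equiv-I(X)+\tfrac18p^2+\tfrac34U=0,\\
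\mathcal C_Y\equiv{\rm tr}Y=0,\qquad \mathcal C_Z\equiv{\rm tr}Z-U'=0 .
\end{gathered}\tag{12}
$$

Here $\mathcal C_X=-{\rm tr}Q$, and $I$ and $A$ are evaluated on the symmetric part of $X$.

Write the equation for $\mathcal DW$ as $\nabla_cW_{ab}-\nabla_aW_{cb}=\mathcal J_{cab}$. Differentiating $\mathcal C_W=0$ then gives

$$
A_W^{ca}\,(\nabla_cW_{ab}-\mathcal J_{cba})=j^W_b ,\tag{13}
$$

where $A_X=A$, $A_Y=A_Z=g$, and

$$
j^X_b=-\tfrac14Z_{ba}p^a-\tfrac34U'p_b,\qquad j^Y_b=0,\qquad j^Z_b=U''p_b .
$$

Choose $e_0=\partial_t$, $e_i=e_i^B\partial_B$ and $\nabla_0e_a=0$. The connection then consists of $k_{ij}$ and the spatial rotation coefficients $w_i$. The *reduced system* is (13) together with the contraction of (11) with $e_0$. No symmetry of $k$ or $W$ is imposed in it. The *constraints* on the initial data are (12) and the tangential part of (11).

The reduced system contains the transport equations

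$$
\begin{gathered}
\dot e_i=-k_{ij}e_j,\qquad \dot k_{ij}=-k_{il}k_{lj}+(1-X_{00})\delta_{ij}+X_{ij},\\
\dot w_i=-k_{ij}w_j+\varepsilon_{ij}X_{0j},\qquad \dot\sigma=p_0,\qquad \dot p_b=Z_{0b}.
\end{gathered}\tag{14}
$$

Its other equations can be written, for each $W$ and $b$, as

$$
\begin{aligned}
-A_W^{00}\dot W_{0b}&=2A_W^{0i}e_iW_{0b}+A_W^{ij}e_iW_{jb}+\dots,\\
A_W^{ij}\dot W_{jb}&=A_W^{ij}e_jW_{0b}+\dots,
\end{aligned}\tag{15}
$$

where the dots contain no derivatives of the unknowns. The system is therefore symmetric hyperbolic when $A^{00}<0$ and $(A^{ij})>0$. The characteristics $A^{ab}\xi_a\xi_b=0$ are physical: they carry the curvature waves $\delta X_{ab}\propto\xi_a\xi_b$, which respect the principal part of every constraint.

We use the standard theory of such systems [12]. Data in $H^n(\mathbb T^2)$, $n\ge4$, have a unique local solution, which depends continuously on the data over compact time intervals. The solution continues as long as it stays in a compact subset of the region of hyperbolicity and its gradient stays bounded.

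We must check that the constraints propagate. Call the differences of the two sides of (11) and (12) the *residuals*. Let $\simeq$ denote equality up to terms linear in the undifferentiated residuals. Then:

- $\Omega^{ab}\wedge e_b\simeq0$ and $\Omega^{ab}\wedge X_b\simeq0$, by the symmetry of $X$.
- $\mathcal D(e^a\wedge S^b+S^a\wedge e^b)\simeq0$, by the symmetry of $Y$.
- $e\times\mathcal DY\simeq e\times{*Q}\simeq0$, by the symmetry of $Q$.
- $\Omega^{ab}\wedge Y_b\simeq e^a\wedge X^b\wedge Y_b\simeq(\mathcal DX\times X)^a=\frac12\mathcal D(X\times X)^a$.
- $e_a\wedge Z^a\simeq0$, and $\mathcal D{*T}\simeq0$ because $\nabla^aT_{ab}\simeq\mathcal C_Z\,p_b$.

It follows that $\mathcal D\mathcal E\simeq0$ for every residual $\mathcal E$ of (11). Since the contraction of $\mathcal E$ with $e_0$ vanishes, this gives $\partial_t\mathcal E\simeq0$.

Next, $d(e_a\wedge W^a)\simeq-e_a\wedge\mathcal DW^a$. For $W=X,Y,Z$ this is $\simeq$ a multiple of ${\rm tr}Y$, of ${\rm tr}Q$ and of zero, respectively. Also $\nabla_cW_{ab}\simeq\nabla_c\alpha^W_{ab}+\nabla_bW_{ca}+\mathcal J_{cba}$. Inserting this in (13), we obtain

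$$
d\alpha^W\simeq0,\qquad A_W^{ca}\nabla_c\alpha^W_{ab}+\nabla_b\mathcal C_W\simeq0 .\tag{16}
$$

In an $A_W$-orthonormal frame adapted to the slices, (16) reads

$$
\partial_0\mathcal C\simeq\partial_i\alpha_{0i},\qquad \partial_0\alpha_{0i}\simeq\partial_i\mathcal C-\varepsilon_{ij}\partial_j\alpha_{12},\qquad \partial_0\alpha_{12}\simeq\varepsilon_{ij}\partial_i\alpha_{0j}.
$$

So the residuals obey a linear homogeneous symmetric hyperbolic system, and they vanish if they vanish initially. For spatially homogeneous data both systems are ordinary differential equations, and this conclusion needs only $A^{00}\ne0$.

We shall need the following *component equations*, valid on solutions. Write $k_{ij}=\theta\delta_{ij}+\Sigma_{ij}$ and $X_{ij}=-\frac12f\delta_{ij}+\Pi_{ij}$. Then

$$
A^{00}=-f,\qquad A^{ij}=(X_{00}+\tfrac12f)\delta_{ij}+\Pi_{ij}.
$$

For $(W,J)=(X,Y)$ and for $(W,J)=(Y,Q)$, the equation $\mathcal DW=*J$ gives

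$$
\dot W_{ij}+k_{il}W_{lj}+k_{ij}W_{00}-D_iW_{0j}=\varepsilon_{il}J_{lj},\tag{17}
$$

$$
J_{00}=\varepsilon_{ij}(k_{il}W_{lj}-D_iW_{0j}),\qquad J_{0l}=\varepsilon_{ij}(k_{il}W_{0j}-D_iW_{jl}).\tag{18}
$$

The Gauss–Codazzi and matter equations are

$$
f=1-\kappa-\det k,\qquad X_{0i}=D_jk_{ij}-2D_i\theta,\tag{19}
$$

$$
p_i=D_i\sigma,\quad Z_{ij}=D_ip_j-k_{ij}p_0,\quad Z_{i0}=D_ip_0-k_{ij}p_j,\quad \ddot\sigma=Z_{00}=Z_{ii}-U'.\tag{20}
$$

The definition of $Q$ and the condition $\mathcal C_X=0$ give $Q^{TF}_{ij}=X_{00}\Pi_{ij}-(X_{0i}X_{0j}-\frac14p_ip_j)^{TF}$ and

$$
4Q_{00}=-f^2+2|\Pi|^2+\tfrac12(p_0^2+p_ip_i)+U,\tag{21}
$$

$$
fX_{00}=-\tfrac14f^2+\tfrac12|\Pi|^2-X_{0i}X_{0i}-\tfrac18(p_0^2-p_ip_i)+\tfrac34U .\tag{22}
$$

There are many inhomogeneous data near the kink. For example, set $k_{ij}$, $\sigma$, $X_{0i}$, $Y_{ij}$ and $Y_{00}$ to zero. Choose *any* nearly flat spatial metric and *any* small $\Pi$. Then (19) gives $f$, and (18) gives $Y_{0l}$ and $Q_{00}$. Equation (21) gives $p_0$, because $\dot{\bar\sigma}(0)\ne0$. Finally (22) gives $X_{00}$ and (20) gives $Z$. The other constraints hold identically.

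We now turn to the *proof of* (B). By (4) the background is in the region of hyperbolicity at every finite time. Continuous dependence therefore handles any interval $[-t_0,t_0]$, and by time reversal it is enough to study $t\ge t_0$. The difficulty at an end of type (2) is that $A\to0$. We remove it by a rescaling, which works because (10) is homogeneous of degree two in its right-hand side to leading order in $(X,\sigma-v)$.

Put $\varpi=e^{-\Delta t}$. Fix $\nu$ with $\Delta<\nu<H_*$, and $\beta>0$ with $2\beta\le\nu-\Delta$. For type (2), where $H_*=1$, require also $\beta\le\Delta$. Define $u=(\hat e,\hat k,\hat w,\hat X,\hat Y,\hat Z,\hat p,\hat\phi)$ by

$$
e_i^B=e^{-\nu t}\hat e_i^B,\qquad (k_{ij}-H_*\delta_{ij},\,w,\,X,\,Y,\,Z,\,p,\,\sigma-v)=\varpi\,(\hat k_{ij},\hat w,\hat X,\hat Y,\hat Z,\hat p,\hat\phi).\tag{23}
$$

By (2), the background $\bar u(t)$ tends to a constant isotropic state $u_*$ with $\hat e_*=0$. The matrix $A/\varpi$ at $u_*$ is $f_*\,{\rm diag}(-1,c_*^2,c_*^2)$, where

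- $f_*=1-H_*^2$ and $c_*^2=1$ for type (1);
- $f_*=\sqrt\Delta\,|\phi_*|$ and $c_*^2=1-\Delta/2$ for type (2).

For type (2), $U/\varpi^2$ and $U'/\varpi$ are smooth functions of $(\hat\phi,\varpi)$. Equation (13) for $X$ is divisible by $\varpi^2$. The equations for the other fields rescaled by $\varpi$ are divisible by $\varpi$. In both cases the reduced system thus takes the form

$$
\dot u=e^{-\nu t}\mathcal B^B(u)\,\partial_Bu+\mathcal G(u,\varpi).\tag{24}
$$

It has a positive symmetrizer $M(u)$, and all coefficients are smooth for $u$ in a fixed closed ball around $u_*$ and $0\le\varpi\le1$.

We let a high Sobolev norm grow at a rate independent of its order, and recover the low derivatives by interpolation. This device comes from the work of Rodnianski, Speck and Fournodavlos on the Big Bang [13]. Assume, on an interval $[t_0,t_1)$, that

$$
\|u-u_*\|_\infty\le\delta,\qquad \|\partial u\|_\infty\le e^{\beta t}.\tag{25}
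$$

We shall improve both bounds by a factor $\frac12$.

Let $E^2=\sum\int\partial^nu\cdot M(u)\,\partial^nu$, summed over the spatial derivatives of order $n$. The Gagliardo–Nirenberg and Moser inequalities [12] give

$$
\|\partial^n\mathcal G-\mathcal G_u\partial^nu\|_2\le C_n\delta E,\qquad \|[\partial^n,\mathcal B]\partial u\|_2\le C_n\|\partial u\|_\infty E .
$$

The other terms in $\dot E$ come from $\mathcal G_u$, $\partial_tM$ and $e^{-\nu t}\partial_B(M\mathcal B^B)$. By (24) and (25) these are bounded independently of $n$. Hence

$$
\dot E\le(C_0+C_n\delta+C_ne^{-\beta t})E,\tag{26}
$$

with $C_0$ independent of $n$, $\delta$ and $t_0$.

Fix $n\ge4$ with $(C_0+1)/(n-1)\le\beta$. For small $\delta$ and large $t_0$ the bracket in (26) is at most $C_0+1$. Interpolation on $\mathbb T^2$ then gives

$$
\|\partial u\|_\infty\le C_nE^{1/(n-1)}\le C_nE(t_0)^{1/(n-1)}e^{\beta t}.
$$

Since $E=0$ on the background, this is at most $\frac12e^{\beta t}$ for data close enough to it.

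For the first bound in (25) we work at a fixed spatial point. Put $\epsilon(t)=\delta^2+e^{-\beta t}$. The constants below do not depend on $\delta$ or $t_0$. By (25), $e_iu=O(\varpi e^{-\beta t})$. The rotation coefficients $w_i=O(\varpi\delta)$ act trivially on the isotropic state $u_*$. So $D_i$ of any hatted tensor is $O(\varpi\epsilon)$. From (19), (20) and (18) we get, in turn,

$$
\hat X_{0i},\ \hat p_i,\ \hat Y_{0a}=O(\epsilon),\qquad Q_{00}=O(\varpi^2\epsilon).
$$

The trace $\hat Y_{ii}=\hat Y_{00}$ is then $O(\epsilon)$ as well.

Put $y_{ij}=\varepsilon_{il}Y^{TF}_{lj}$. The symmetric trace-free parts of (17), and eqs. (14), give

$$
\begin{aligned}
(\partial_t+H_*-\Delta)\hat y&=-\tfrac12(1-H_*^2)\hat\Pi+O(\epsilon),&(\partial_t+H_*-\Delta)\hat\Pi&=\hat y+O(\epsilon),\\
(\partial_t+2H_*-\Delta)\hat\Sigma&=\hat\Pi+O(\epsilon),&(\partial_t+H_*-\Delta)\hat w&=O(\epsilon).
\end{aligned}\tag{27}
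$$

We used that $X_{00}$ and $f/2$ both equal $\frac12(1-H_*^2)$ up to $O(\delta)$ for type (1), and are $O(\varpi)$ for type (2). All eigenvalues of the linear system (27) have real part at most $\Delta-H_*<0$. This is where $\Delta<1$ is essential.

For the scalar field, (20) gives

$$
\begin{aligned}
\text{type (1):}&\quad (\partial_t^2+2H_*\partial_t+\mu)\hat\phi=O(\epsilon),\\
\text{type (2):}&\quad \big(\partial_t^2+2(1-\Delta)\partial_t\big)\hat\phi=O(e^{-\beta t}).
\end{aligned}\tag{28}
$$

In the second line there is no $\delta^2$ term, because each of $\theta-1$, $D_i\hat p_i$ and $U'/\varpi-\mu\hat\phi$ is $O(\varpi)$. The error is thus integrable, as the neutral mode $\hat\phi={\rm const}$ requires.

Let $\eta=\|u(t_0)-u_*\|_\infty+\delta^2+e^{-\beta t_0}$. Integrating (27) and (28), we find that $\hat y,\hat\Pi,\hat\Sigma,\hat w,\hat\phi$ and $\hat p_0$ stay within $C\eta$ of their values at $u_*$. Divide (21) and (22) by $\varpi^2$. As $f_*>0$, they give the same bound for $\hat f$ and then for $\hat X_{00}$. The trace of the equation for $k$ is

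$$
(\partial_t+2H_*-\Delta)\hat\theta=(1-H_*^2)-\tfrac12\hat f-\hat X_{00}+O(\epsilon),\tag{29}
$$

which gives the bound for $\hat\theta$. Equations (20) give it for $\hat Z$. Finally $|\hat e|$ decays, because the eigenvalues of $k$ exceed $\nu$ by a fixed amount.

Altogether $\|u-u_*\|_\infty\le C\eta$. Choose first $\delta$ small, then $t_0$ large, then the data close to the background. This makes $C\eta\le\delta/2$. Both bounds (25) are improved, so the solution exists and obeys them for all $t\ge t_0$. Since $\bar F/\varpi\to f_*>0$, the inequalities (5) follow after $\delta$ is renamed.

For type (2) the curvature tends to that of the vacuum because $X=O(\varpi)$. For type (1), repeating the pointwise estimates from later starting times shows that $L=\limsup\|u-u_*\|_\infty$ obeys $L\le CL^2$. Hence $L=0$.

Along a future-directed causal geodesic with affine parameter $\tau$ and tangent $q$, we have $dq^0/d\tau=-k_{ij}q^iq^j\le0$ for $t\ge t_0$. So $dt/d\tau$ is bounded. The slices are compact, so $t\to\infty$ along the geodesic, and it is complete. This proves (B).

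For the kinks with $s<1/2$, (5) also says that the acoustic cone of every nearby solution lies strictly inside the light cone for all time.

Statement (B) also covers the *interior of the BHT window*, with no tuning of the couplings. Let $U=1+\lambda+\frac\gamma4(\sigma^2-v^2)^2$, with $-1<\lambda<0$ and any $\gamma,v>0$. Consider the one-parameter family of non-static solutions of (2) with $H(0)=0$.

They have $F^2\ge1+\lambda$, so $F$ stays positive, they exist for all $t$, and $H$ increases. For $t>0$ the energy $F^2$ decreases, with $(F^2)\dot{}=-2H\dot\sigma^2$. By LaSalle's principle $\sigma$ tends to a critical point of $U$. The maximum $\sigma=0$, if it is reached, is a hyperbolic saddle in the $(\sigma,\dot\sigma)$ plane and attracts only two orbits. The same holds in the past. So all but at most four of these Bounces have two ends of type (1), and they are stable.

It remains to *prove* (C). We first show that an isotropic perturbation drives the field through the bottom of the potential. For the potential (3) put $\xi=\sigma/v$, $z=1-\xi^2$ and $\zeta=\dot\xi/s$. Equations (2) give

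$$
F^2=s\zeta^2+(1-s)z^2,\qquad \dot z=-2s\xi\zeta,\qquad \dot\zeta=-2H\zeta+2(1-s)\xi z .
$$

The kink is the orbit $r\equiv z/\zeta=1$. At $t=1$ keep $\sigma$ fixed, increase $\dot\sigma$ by an arbitrarily small amount, and determine $H>0$ from the first of eqs. (2). Then $r(1)<1$.

While $z>0$ we have $\dot\zeta\ge-2\zeta$. So $\zeta$ and $F$ stay positive, and $\xi$ increases. While $0<r<1$ we have $F>z$, that is, $H<\xi$. For $s\ge\frac12$ it follows that

$$
\dot r=-2s\xi+2Hr-2(1-s)\xi r^2\le-2\xi(1-r)\big(s-(1-s)r\big)\le-\xi(1)\,(1-r)^2 .\tag{30}
$$

Thus $r$ reaches zero at a finite time $t_c$. At that moment $\sigma=v$, $U=0$ and $F=f_c>0$.

We now add a small anisotropy at $t=t_c$. Keep $\sigma=v$, $k_{ij}=H(t_c)\delta_{ij}$ and $f=f_c$, with $w$, $X_{0i}$, $p_i$ and $Y$ equal to zero. Set

$$
\Pi={\rm diag}(\pi_0,-\pi_0),\qquad p_0^2=2f_c^2-8\pi_0^2,\qquad p_0>0,
$$

and take $X_{00}$ from (22) and $Z$ from (20). By (21), $Q_{00}=0$, so all the constraints hold. Equation (22) gives $X_{00}+\frac12f_c=2\pi_0^2/f_c$. The eigenvalues of $A^{ij}$ are therefore

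$$
2\pi_0^2/f_c\pm\pi_0 ,\tag{31}
$$

and one of them is negative for $0<\pi_0<f_c/2$.

The homogeneous equations are regular on $[0,t_c]$, since $A^{00}\neq0$ there. Evolved back to $t=0$, these solutions have data that tend to those of the isotropic perturbation as $\pi_0\to0$. Those data were arbitrarily close to the kink. At $t_c$ the cone $A^{ab}\xi_a\xi_b=0$ has an imaginary frequency for real wave vectors in one direction, and (5) fails. This proves (C).

The value $s=1/2$ has a simple meaning. Near the partially massless vacuum, (27) shows that the anisotropic part of $A$ decays like $te^{-t}$. The isotropic part, which is supported by the rolling Higgs field, decays like $e^{-2st}$. It dominates exactly when $s<1/2$. This is also the range in which the kink follows the slower of the two scalar fall-offs, $e^{-2st}$ and $e^{-2(1-s)t}$. Both branches carry the same $Z_2$ charge, so that charge does not decide their stability.

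These results are classical. They concern data given at a finite time, such as the moment of the bounce, and they do not say that a perturbation prescribed in the infinite past stays small during the contraction. The quantum strong coupling at $\lambda=-1$ [8] is a separate question, since the helicity-0 kinetic term in (8) still tends to zero as $t\to\pm\infty$.

In conclusion, every Bounce (3) is ghost free and causal throughout its history, but for each Higgs mass $0<m_\sigma^2<2m^2$ exactly one of the two branches survives in the full theory. The branch $s_-$ is nonlinearly stable without any symmetry, although it joins two vacua at which the equations degenerate. The branch $s_+$ and the borderline solution $m_\sigma^2=2m^2$ are unstable.
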